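\documentclass[runningheads,a4paper]{llncs}
\usepackage{a4wide}
\usepackage{algorithmic}
\usepackage{amsmath,amssymb}

\newcommand{\tilt}{\operatorname{tilt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\A}{\mathcal{A}}
\newcommand{\proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.}\ }
\newtheorem{observation}{Observation}

\begin{document}
\mainmatter

\title{Conflict-Free Guarding Made Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In SoCG 2014, B\"artschi et al.\ showed that every simple polygon with
$n$ vertices has a Conflict-Free guarding with $O(\log n)$ colors. This
means that colored guards can be placed so that each point of the polygon
sees some color exactly once. The best lower bound, due to Hoffmann et
al., is $\Omega(\log\log n/\log\log\log n)$. We close this exponential
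gap. Our results are as follows:
\begin{enumerate}
\item[(i)] There are simple polygons with $n$ vertices that require
$\Omega(\log n)$ colors, regardless of the number and the positions of
the guards. The answer to the Conflict-Free chromatic art gallery problem
is therefore $\Theta(\log n)$.

\item[(ii)] For histograms the answer is $\Theta(\log n/\log\log n)$. In
particular, this lower bound holds for orthogonal polygons and for
monotone polygons.

\item[(iii)] If each point has to see $k$ colors exactly once, then the
two answers become $\Theta(k\log n)$ and $\Theta(k\log n/\log\log n)$,
uniformly in $k$.
\end{enumerate}
The upper bound for histograms adapts the color-and-discard framework for Strong Conflict-Free
coloring. In the lower bounds the
polygon hides more and more guards from a descending
observer.\\

\noindent
\textbf{Key Words.} Conflict-Free colorings, Art gallery problems,
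Visibility, Discrete geometry.
\end{abstract}

\section{Introduction and Preliminaries}
\label{sec:intro}

A vertex coloring of a hypergraph is \emph{Conflict-Free} (CF) if every
non-empty hyperedge contains some color exactly once. Even et
al.~\cite{even} proposed this notion as a model for assigning frequencies
to antennae; see \cite{survey} for a survey. B\"artschi and Suri~\cite{BS}
carried it over to art galleries. Here the transmitters are placed inside
a building, signals travel along lines of sight, and a receiver is served
when some frequency reaches it from a single transmitter. The designer
chooses the positions of the transmitters as well as their frequencies,
and pays only for the number of frequencies.

Let $P$ be a simple polygon, regarded as a closed region. Two points of
$P$ \emph{see} each other if the segment between them is contained in $P$.
A \emph{guarding} of $P$ is a finite family of colored points of $P$,
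called \emph{guards}. Two guards may have the same position. A color is
\emph{unique at} a point $p$ if $p$ sees exactly one guard of that color.
The following definition is the analogue for guards of the $k$-Strong
Conflict-Free colorings studied by Horev, Krakovski and
Smorodinsky~\cite{HKS}.

\begin{definition}[$k$-Strong Conflict-Free guarding]
Let $k\ge1$ be an integer. A guarding of $P$ is a \emph{$k$SCF-guarding}
if at least $k$ colors are unique at every point of $P$. We write $f_P(k)$
for the minimum number of colors in a $k$SCF-guarding of $P$. A
$1$SCF-guarding is called a \emph{CF-guarding}.
\end{definition}

Superimposing $k$ copies of a CF-guarding, with disjoint sets of colors,
gives
\begin{equation}
\label{eq:copies}
f_P(k)\le k\,f_P(1).
\end{equation}

The \emph{Conflict-Free chromatic art gallery problem} asks for the
maximum of $f_P(1)$ over all simple polygons with $n$ vertices. B\"artschi
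and Suri~\cite{BS} proved a bound of $O(\log n)$ for orthogonal and for
monotone polygons, and a bound of $O(\log^2n)$ in general. B\"artschi,
Ghosh, Mihal\'ak, Tschager and Widmayer~\cite{BGMTW} later proved that
$f_P(1)=O(\log n)$ for every simple polygon $P$ with $n$ vertices.

Lower bounds have lagged far behind. The usual $\Omega(\log n)$ bound for
CF-coloring points with respect to intervals does not apply, because the
hypergraph is not given: any troublesome point can be served by one more
guard placed next to it. The first unbounded lower bound is due to
Hoffmann, Kriegel, Suri, Verbeek and Willert~\cite{HKSVW}. They showed
that the answer is $\Theta(\log\log n)$ for orthogonal polygons under
\emph{rectangular} visibility, in which two points see each other when the
axis-parallel rectangle that they span lies in $P$. For ordinary
visibility they obtained $\Omega(\log\log n/\log\log\log n)$. To the best
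of our knowledge, this has remained the best lower bound for simple
polygons. The variant in which guards must stand at vertices is a
different problem; see \cite{CGHR}.

\paragraph{Our Contribution:}
We show that the logarithmic upper bound is optimal.

\begin{theorem}
\label{th:lower}
For every $n\ge24$ there is a simple polygon $P$ with at most $n$ vertices
such that, for every $k\ge1$,
\[
f_P(k)\ \ge\ \frac{k}{14}\,\bigl\lfloor\log_4(n/6)\bigr\rfloor .
\]
\end{theorem}

Together with the upper bound of \cite{BGMTW} and (\ref{eq:copies}), this
determines the answer up to an absolute constant factor:

\begin{theorem}
\label{th:main}
The maximum of $f_P(k)$ over all simple polygons with at most $n$ vertices
is $\Theta(k\log n)$. In particular, a CF-guarding requires
$\Theta(\log n)$ colors in the worst case.
\end{theorem}

The polygon of Theorem~\ref{th:lower} has edges in many directions, so it
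is natural to ask what happens when the edges are axis-parallel.

\begin{definition}
A \emph{histogram} is a simple orthogonal polygon $P$ with a horizontal
\emph{top edge} that can be reached from every point of $P$ by moving
vertically upwards inside $P$.
\end{definition}

For histograms, fewer than logarithmically many colors suffice, and we
again obtain matching bounds.

\begin{theorem}
\label{th:hist-upper}
Every histogram $P$ with $n$ vertices satisfies
$f_P(k)=O(k\log n/\log\log n)$.
\end{theorem}

\begin{theorem}
\label{th:hist-lower}
For every sufficiently large $n$ there is a histogram $P$ with at most $n$
vertices such that $f_P(k)=\Omega(k\log n/\log\log n)$ for every $k\ge1$.
\end{theorem}

\noindent
\textbf{Remark:} A histogram is both orthogonal and monotone. For each of
these two larger classes, Theorem~\ref{th:hist-lower} comes within a
factor of $O(\log\log n)$ of the upper bound of \cite{BS}. We do not close
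this remaining gap.\\

The framework of Horev et al.~\cite{HKS}
extends earlier schemes for CF-coloring \cite{even,survey}. It works in
rounds, each of which colors a constant fraction of the vertices and
discards them. The colors that it certifies as unique in a hyperedge come
from the last rounds in which that hyperedge loses vertices.

Theorem~\ref{th:hist-upper} is proved by a geometric version of this
scheme. For the lower bounds, an
observer descends into the polygon along a random route, and in each round
some of the guards that it sees are discarded from its view. A color can
be unique only when it is down to its last visible guard. We build
polygons in which this stage lasts $O(1)$ rounds on average, so that the
number of colors is at least proportional to the number of rounds. The
principle that one color can serve only a few scales also underlies the
lower bound of Glebov, Szab\'o and Tardos~\cite{GST} for CF-coloring of
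graphs. The histogram of Theorem~\ref{th:hist-lower} is a relative of the
spike polygons of \cite{HKSVW}, with different proportions and a different
analysis. Apart from the upper bound quoted in Theorem~\ref{th:main}, the
paper is self-contained.\\

\noindent
\textbf{Notation.} The coordinates of a point $p$ are $x_p$ and $y_p$. If
$y_p\ne y_q$, then the \emph{tilt} of the line $pq$ is
$\tilt(p,q)=(x_q-x_p)/(y_q-y_p)$. The Lebesgue measure of
$U\subset\mathbb R$ is $|U|$. We use two standard facts about a point of a
simple polygon: the set of points that it sees is closed, and the part of
any edge that it sees is connected.\\

\noindent
\textbf{Organization.} Section~\ref{sec:framework} contains the framework
and the proof of Theorem~\ref{th:hist-upper}. Theorem~\ref{th:lower} is
proved in Section~\ref{sec:simple}, which can be read independently.
Theorem~\ref{th:hist-lower} is proved in Section~\ref{sec:hist}.

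\section{A Framework For Conflict-Free Guarding of Histograms}
\label{sec:framework}

This section is devoted to Theorem~\ref{th:hist-upper}. In each round we
place and color some guards, and then discard all points that they see.
New guards are placed low enough to be hidden from most of the discarded
points. As a result, a round may use many colors while making only two of
them unavailable in any given part of the polygon.

\begin{observation}
\label{obs:up}
In a histogram $P$, if $p$ sees $q$ and $p'\in P$ is vertically above $p$,
then $p'$ sees $q$.
\end{observation}

Indeed, the segment $p'q$ lies between the segment $pq$ and the top edge.

Let $P$ be a histogram with $n$ vertices, let $r\ge2$ be an integer, and
put $t=\lceil\log_rn\rceil$. We choose disjoint sets
$\Lambda_1,\ldots,\Lambda_t$ of vertical lines that avoid the vertices of
$P$. An \emph{$s$-strip} is a component of the complement of the lines in
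$\Lambda_1\cup\cdots\cup\Lambda_s$; the only $0$-strip is the plane. By
repeatedly splitting the set of vertex abscissae into at most $r$ nearly
equal groups, we ensure that every $(s-1)$-strip contains fewer than $r$
lines of $\Lambda_s$, and that every $t$-strip contains at most one vertex
abscissa.\\

\noindent
\textbf{Framework $\A$:}\\
\textbf{Input:} A histogram $P$ and the sets $\Lambda_1,\ldots,\Lambda_t$.\\
\textbf{Output:} Colored guards, and the set $Q_t$ of points that see none
of them.
\begin{algorithmic}[1]
\STATE $Q_0\leftarrow P$
\FOR{$s=1,\ldots,t$}
\STATE \textbf{Place:} On each line $\ell\in\Lambda_s$ that meets
$Q_{s-1}$, put a guard at the highest point of the closure of
$\ell\cap Q_{s-1}$.
\STATE \textbf{Color:} In each $(s-1)$-strip $S$, give the new guards
distinct colors. For every $1\le j<s$, avoid the colors of the guards on
the lines that bound the $j$-strip containing $S$.
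\STATE \textbf{Discard:} Let $Q_s$ consist of the points of $Q_{s-1}$ that
see no new guard.
\ENDFOR
\end{algorithmic}
\medskip

Step 4 can be carried out with a total of $r+2t$ colors. Each $Q_s$ is
relatively open in $P$ and is disjoint from the lines of
$\Lambda_1\cup\cdots\cup\Lambda_s$. We need two lemmas about these sets.

\begin{lemma}
\label{lem:convex}
(a) If $p,q\in Q_s$ see each other, then the segment $pq$ lies in $Q_s$.\\
(b) If $s\ge1$ and $p\in Q_{s-1}$ sees $q\in Q_s$, then $p$ and $q$ lie in
the same $s$-strip.
\end{lemma}

\begin{proof}
Part (a) is trivial for $s=0$. We assume it for $s-1$ and prove both parts
for $s$. In the situation of (b), the segment $pq$ lies in $Q_{s-1}$, so it
meets no line of an earlier round. Suppose that it meets
$\ell\in\Lambda_s$ at a point $m$. Then $\ell$ carries a guard at or above
$m$. By Observation~\ref{obs:up} this guard sees $q$, contrary to
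$q\in Q_s$. This proves (b).

For (a), suppose that a guard $g$ of round $s$ sees a point $m$ of $pq$.
By (b) and symmetry we may assume that $x_g<x_p\le x_q$. If $pq$ is
vertical, then its upper endpoint sees $g$. If $g$ is below the line $pq$,
then $p$ is at or above a point of the segment $gm$, so $p$ sees $g$.
Otherwise the segment $gq$ lies on or above the path $gmq$, so $q$ sees
$g$. Each case contradicts $p,q\in Q_s$.\qed
\end{proof}

A guard of round $s$ need not belong to $Q_{s-1}$ itself. The next lemma
lets us replace it by a point that does.

\begin{lemma}
\label{lem:perturb}
Suppose that $w$ is not on the top edge and sees a guard $z$ of round $s$.
Then every point $w'\in P$ strictly above $w$ on the same vertical line
sees a point $z'\in Q_{s-1}$ with $x_{z'}=x_z$.
\end{lemma}

\begin{proof}
This is clear if $x_w=x_z$, so assume otherwise. The line $\ell$ of $z$
avoids the vertices. Since $Q_{s-1}$ is relatively open, $z$ is not the
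lowest point of $\ell\cap P$. Hence there is a disc $D$ around $z$ whose
part on or below the top edge lies in $P$. Choose $z'\in\ell\cap Q_{s-1}$
so close to $z$ that, outside $D$, the segment $w'z'$ runs above the
segment $wz$. Then $w'z'\subset P$.\qed
\end{proof}

\proofof{Theorem~\ref{th:hist-upper}}
Let $w\in Q_{s-1}\setminus Q_s$ be a point that is not on the top edge.
Among the guards of round $s$ that see $w$, let $g$ minimize $|x_g-x_w|$.
We show that the color of $g$ is unique at $w$. Below, $w'$ denotes any
point slightly above $w$, so $w'\in Q_{s-1}$.

First, no line of $\Lambda_1\cup\cdots\cup\Lambda_s$ passes strictly
between $w$ and $g$. Indeed, by Lemmas~\ref{lem:perturb}
and~\ref{lem:convex}(a), a segment inside $Q_{s-1}$ joins $w'$ to the line
of $g$. A line in between meets this segment, so it belongs to $\Lambda_s$
and its guard sees $w'$. Letting $w'$ tend to $w$, we find that this guard
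sees $w$. This contradicts the choice of $g$.

Now let $z\ne g$ be a guard of round $s'$ that sees $w$. Then $s'\ge s$. If
$s'=s$, then Lemmas~\ref{lem:perturb} and~\ref{lem:convex}(a) show that
both $z$ and $g$ lie in the $(s-1)$-strip of $w$. If $s'>s$, then $w'$ sees
a point of $Q_{s'-1}\subseteq Q_s$ on the line of $z$. By
Lemma~\ref{lem:convex}(b), the points $z$ and $w$ then lie in a common
$s$-strip, and the line of $g$ bounds this strip. In both cases step 4
gives $z$ and $g$ different colors.

Three more colors take care of the remaining points. One guard on the top
edge, with a color of its own, serves that edge. The part of $P$ in a
$t$-strip is the union of at most two convex sets. In each of these sets
that meets $Q_t$, place a guard at a point of $Q_t$. Use the second extra
color for the first set and the third for the other. Every point of $Q_t$
sees one of these guards, and by Lemma~\ref{lem:convex} it sees none from
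another $t$-strip.

Thus $f_P(1)\le r+2\lceil\log_rn\rceil+3$. Take
$r=\lceil\sqrt{\log_2 n}\,\rceil$ and apply (\ref{eq:copies}).\qed

\section{Lower Bounds for $k$-Strong Conflict-Free Guarding}
\label{sec:lower}

Both lower bounds follow one plan. We define a random point of the polygon
at each of many levels, and we show that any fixed color is unique at only
$O(1)$ of these points in expectation.

\subsection{Simple Polygons}
\label{sec:simple}

Here we prove Theorem~\ref{th:lower}. The polygon is a tree of narrow
rooms, each of which opens into the floor of its parent. Two features of
the tree limit the use of a color. First, rooms come in parallel twins. An
observer that sees a single guard of some color below it can lose that
guard by descending into the other twin. Second, each observer stands at
the crossing of two lines of sight. A guard in a higher room cannot be well
aligned with both.

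Fix an integer $h\ge1$, and put
\[
\theta=5^{-h},\qquad \delta=\frac{\theta^2}{8h}.
\]
A point $q$ is \emph{far above} a bounded set $K$ of positive diameter if
$y_q-y_p\ge3\diam(K)/\delta$ for all $p\in K$.

\begin{observation}
\label{obs:far}
If $q$ is far above $K$, if $p,p'\in K$, and if $|\tilt(p,q)|\le2$, then
$|\tilt(p',q)-\tilt(p,q)|\le\delta$.
\end{observation}

Indeed, with $s=\tilt(p,q)$, the difference equals
$\bigl(s(y_{p'}-y_p)+x_p-x_{p'}\bigr)/(y_q-y_{p'})$.

\paragraph{The construction.}
For a closed interval $J$, let $J^0$ and $J^1$ be the second and the fourth
of its five equal closed parts. Starting from $[0,1]$ and applying this
operation $i$ times gives the $2^i$ \emph{intervals of level $i$}, each of
length $5^{-i}$. A \emph{room} with interval $J$ is a translate of a
trapezoid
\[
\{(x+sy,\,y):\ a\le x\le a',\ s\in J,\ 0\le y\le H\},
\]
where $a<a'$ and $H>0$. Its bottom side is its \emph{floor} and its top
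side is its \emph{mouth}.

For $i=h,h-1,\ldots,0$ and each interval $J$ of level $i$, we build a simple
polygon $G(J)$. Its highest points form a horizontal edge, which is the
mouth of a room with interval $J$. For $i=h$, let $G(J)$ be any room with
interval $J$. For $i<h$ proceed as follows.
\begin{enumerate}
\item For $b\in\{0,1\}$, let $B_b$ be the union of two disjoint translates
of $G(J^b)$ whose mouths lie on the $x$-axis. Fix a point $o_b$ on one of
these two mouths.

\item Translate $B_0$ horizontally so that $o_0-o_1=(d,0)$ with $d>0$. For
$\alpha_0\in J^0$ and $\alpha_1\in J^1$, let $w(\alpha_0,\alpha_1)$ be the
intersection point of the line of tilt $\alpha_0$ through $o_0$ and the
line of tilt $\alpha_1$ through $o_1$. We call these points
\emph{witnesses}. The height of $w(\alpha_0,\alpha_1)$ is
$d/(\alpha_1-\alpha_0)$, which lies between $d$ and $5d/|J|$. Choose $d$ so
large that $B_0$ and $B_1$ are disjoint and every witness is far above each
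of them.

\item Choose a segment of the $x$-axis that has all four mouths in its
relative interior. The union of this segment, $B_0$, $B_1$ and the set of
witnesses is a bounded set, which we call the \emph{core}.

\item Erect a room with interval $J$ that has this segment as its floor.
Make it so high that every point at or above the height of its mouth is far
above the core. Let $G(J)$ be the union of this room, $B_0$ and $B_1$.
\end{enumerate}
The witnesses lie in the new room, strictly between its floor and its
mouth. The set $G(J)$ is a simple polygon, since it is obtained by
attaching four disjoint simple polygons below the floor of a trapezoid.

Let $P=G([0,1])$, and call its mouth the \emph{top edge}. The rooms of $P$
form a complete $4$-ary tree with levels $0,\ldots,h$. Each room
contributes four vertices, so $P$ has fewer than $6\cdot4^h$ vertices. For
a room $T$, we write $J(T)$ for its interval and $G(T)$ for the union of
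$T$ and its descendants. If $T$ is not a leaf, then $K(T)$ denotes its
core. The two children of $T$ with interval $J(T)^b$ have \emph{type} $b$,
and they are \emph{twins}. The \emph{home} of a point of $P$ is the deepest
room that contains it.

For $z\in P$, let $I(z)$ be the set of all $s\in[0,1]$ such that the upward
ray of tilt $s$ from $z$ stays in $P$ until it reaches the top edge. By the
standard facts above, $I(z)$ is a closed interval. The following lemma
collects the properties of $P$ that we need.

\begin{lemma}
\label{lem:geometry}
(a) If $z$ lies in a room $T$, then $J(T)\subseteq I(z)$. In particular,
$|I(z)|\ge\theta$.

\noindent
Moreover, let $w=w(\alpha_0,\alpha_1)$ be a witness of a room $T$.\\
(b) If $w$ sees a point $g\notin G(T)$, then the home of $g$ is a proper
ancestor of $T$, and $\tilt(w,g)$ is within distance $\delta$ of $J(T)$.\\
(c) If $C$ is a child of $T$ of type $b$ and $z\in G(C)$, then
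$|\tilt(z,w)-\alpha_b|\le\delta$. Furthermore, $w$ sees $z$ if and only if
$\tilt(z,w)\in I(z)$.
\end{lemma}

\begin{proof}
(a) An upward ray from $z$ with tilt in $J(T)$ stays in $T$ until it
reaches the mouth. There it enters the parent of $T$, whose interval
contains $J(T)$. Continue in this way up to the root.

(b) The segment $wg$ leaves $G(T)$ at a point $q$ of the mouth of $T$, so
it is directed upwards. A room meets other rooms only along its floor and
its mouth. Hence the segment runs through successive ancestors of $T$, and
it ends in one of them strictly above the floor. That ancestor is the home
of $g$. By the definition of a room, some point $p$ of the floor of $T$
satisfies $\tilt(p,q)\in J(T)$. Now apply Observation~\ref{obs:far} to
$p,w\in K(T)$ and $q$.

(c) The first claim is Observation~\ref{obs:far} for $o_b,z\in B_b$ and
$w$. If $\tilt(z,w)\in I(z)$, then clearly $z$ sees $w$. Conversely,
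suppose that $z$ sees $w$. Since $\alpha_b\in J(T)^b$ and
$\delta\le|J(T)|/5$, we have $\tilt(z,w)\in J(T)$. By (a), the segment $zw$
extends inside $P$ up to the top edge.\qed
\end{proof}

A \emph{probe} is a sequence $\pi=(T_0,\ldots,T_h,\alpha)$, where
$T_0,\ldots,T_h$ is a path of rooms from the root to a leaf and
$\alpha\in J(T_h)$. In a \emph{random probe} the path is uniform, and
$\alpha$ is then uniform in $J(T_h)$. Let $0\le i<h$, and let $b$ be the
type of $T_{i+1}$. A \emph{witness of $\pi$ at level $i$} is a witness
$w(\alpha_0,\alpha_1)$ of $T_i$ with $\alpha_b=\alpha$.

Fix a guarding of $P$ and a color $c$. We call the guards of this color
\emph{$c$-guards}. All events below are semialgebraic, hence measurable.

\paragraph{Guards below the witness.}
If $I(z)=[s,s']$, put $I^+(z)=[s-\delta,s'+\delta]$ and
$I^-(z)=[s+\delta,s'-\delta]$. For a room $T$, let $U^+(T)$ and $U^-(T)$ be
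the unions of the intervals $I^+(z)$ and $I^-(z)$, respectively, over all
$c$-guards $z\in G(T)$. A probe is \emph{split at level $i$} if $T_{i+1}$
and its twin can be named $C$ and $C'$, in some order, so that
$\alpha\in U^+(C)\setminus U^-(C')$.

\begin{lemma}
\label{lem:below}
The expected number of levels $0\le i<h$ at which a random probe is split
is at most $4$.
\end{lemma}

\begin{proof}
We first show that $U^+(T)$ and $U^-(T)$ are almost equal. Take a minimal
subfamily of the intervals $I^+(z)$ with union $U^+(T)$. No point lies in
three of its members. All of them lie in $[-\delta,1+\delta]$ and have
length at least $\theta+2\delta$. So there are at most
$2(1+2\delta)/(\theta+2\delta)\le2/\theta$ of them. Since
$|I^+(z)\setminus I^-(z)|=4\delta$, we get
$|U^+(T)\setminus U^-(T)|\le8\delta/\theta$. Given the path of the probe,
$\alpha$ is uniform in an interval of length $\theta$. Therefore
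\begin{equation}
\label{eq:error}
\prob{\alpha\in U^+(T_{i+1})\setminus U^-(T_{i+1})}
\le\frac{8\delta}{\theta^2}=\frac1h .
\end{equation}

Put $u_i=\prob{\alpha\in U^+(T_i)}$. Whether the probe is split at level
$i$ depends only on $T_i$ and $\alpha$. Twins are translates of each other,
so given $T_i$ and $\alpha$, the room $T_{i+1}$ is equally likely to be
either twin of the appropriate type. Thus a split probe has $T_{i+1}=C'$
with probability at least $1/2$, and in that case
$\alpha\in U^+(T_i)\setminus U^-(T_{i+1})$. We have
$U^-(T_{i+1})\subseteq U^+(T_{i+1})\subseteq U^+(T_i)$, so
(\ref{eq:error}) gives
\[
\prob{\text{the probe is split at level } i}
\le2\Bigl(u_i-u_{i+1}+\frac1h\Bigr).
\]
The sum over $i$ is at most $2(u_0-u_h+1)\le4$.\qed
\end{proof}

\paragraph{Guards above the witness.}
A $c$-guard $g$ \emph{serves $\pi$ at level $i$} if its home is one of
$T_0,\ldots,T_i$, and some witness of $\pi$ at level $i$ sees $g$ and no
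other $c$-guard.

\begin{lemma}
\label{lem:same}
If $g$ serves $\pi$ at level $i$ and $g'$ serves $\pi$ at level $i'$, where
$i<i'<h$, then $g=g'$.
\end{lemma}

\begin{proof}
Let $w$ and $w'$ be the corresponding witnesses, and let $T_j$ be the home
of $g'$. It is enough to show that $w$ sees $g'$. If $j=i$, this holds
because $T_i$ is convex.

Suppose that $j>i$. By Lemma~\ref{lem:geometry}(c), $\tilt(g',w)$ is within
$\delta$ of $\alpha$. Since $j\le i'<h$, we have $\alpha\in J(T_{j+1})$, so
$\alpha$ is at distance at least $\theta$ from both ends of $J(T_j)$. Hence
$\tilt(g',w)\in J(T_j)\subseteq I(g')$, and $w$ sees $g'$.

Finally, suppose that $j<i$. By Lemma~\ref{lem:geometry}(b), $\tilt(w',g')$
is within $\delta$ of $J(T_{i'})\subseteq J(T_{i+1})$. Both $w$ and $w'$
belong to $K(T_i)$, and $g'$ is far above this set. By
Observation~\ref{obs:far}, $\tilt(w,g')$ is within $2\delta\le\theta$ of
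$J(T_{i+1})$. It therefore lies in $J(T_i)\subseteq I(w)$, and again $w$
sees $g'$.\qed
\end{proof}

Suppose that $g$ serves $\pi$ at level $i$, and let $T_j$ be its home. If
$j<i$, let $\beta(\pi,g)$ be the tilt of the line through $g$ and the
midpoint of the floor of $T_{j+1}$. This number does not depend on $i$. We
say that $\pi$ is \emph{marked at level $i$} if it is served at level $i$ by
a guard $g$ for which
\[
j=i,\qquad\text{or}\qquad
j<i\ \text{ and }\ |\alpha-\beta(\pi,g)|\ge5^{-i}/10 .
\]

\begin{lemma}
\label{lem:above}
Every probe is marked at no more than three levels.
\end{lemma}

\begin{proof}
If $\pi$ is marked at more than one level, then by Lemma~\ref{lem:same} a
single guard $g$ is responsible for all the marks. Let $T_j$ be its home.
Consider a marked level $i>j$, and a witness $w$ of $T_i$ that sees $g$. By
Lemma~\ref{lem:geometry}(b), $\tilt(w,g)$ is within $\delta$ of $J(T_i)$.
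The core $K(T_{j+1})$ contains both $w$ and the floor of $T_{j+1}$, and $g$
is far above it. So $\beta(\pi,g)$ is within $\delta$ of $\tilt(w,g)$. As
$\alpha\in J(T_i)$, we obtain
\[
5^{-i}/10\ \le\ |\alpha-\beta(\pi,g)|\ \le\ 5^{-i}+2\delta\ \le\ 2\cdot5^{-i}.
\]
The two outer bounds have ratio $20<5^2$, so at most two values of $i$
satisfy them. The only other level that can be marked is $j$.\qed
\end{proof}

We can now put the two cases together.

\proofof{Theorem~\ref{th:lower}}
Let $h=\lfloor\log_4(n/6)\rfloor$, so that $P$ has at most $n$ vertices.
Consider a $k$SCF-guarding of $P$ with $m$ colors.

For $0\le i<h$ we define a random point $W_i$. Choose a room $T$ of level
$i$ uniformly. For $b=0,1$, independently choose a random probe $\pi_b$
conditioned on passing through a child of $T$ of type $b$, and let
$\alpha_b$ be its last entry. Let $W_i$ be the witness
$w(\alpha_0,\alpha_1)$ of $T$. It is a witness of both probes at level $i$.
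If $b$ is a fair random bit, then $\pi_b$ has the distribution of a random
probe $\pi$. Hence, for every measurable set $E$ of probes,
\begin{equation}
\label{eq:two}
\prob{\pi_0\in E\text{ or }\pi_1\in E}\le2\,\prob{\pi\in E}.
\end{equation}

Fix a color $c$, and suppose that $W_i$ sees exactly one $c$-guard $g$. We
claim that one of $\pi_0,\pi_1$ is split or marked at level $i$.

Assume first that $g\in G(C)$ for a child $C$ of $T$. Let $b$ be the type of
$C$, and let $C'$ be its twin. By Lemma~\ref{lem:geometry}(c) we have
$\alpha_b\in U^+(C)$. By the same lemma $\alpha_b\notin U^-(C')$, since
otherwise $W_i$ would see a second $c$-guard in $G(C')$. So $\pi_b$ is split
at level $i$.

Otherwise, by Lemma~\ref{lem:geometry}(b), the home of $g$ is $T$ or a
proper ancestor of $T$. Then $g$ serves both probes at level $i$. If its
home is $T$, both are marked. If not, then
$\beta(\pi_0,g)=\beta(\pi_1,g)$, because the two paths agree down to $T$.
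Since $\alpha_1-\alpha_0\ge5^{-i}/5$, one of $\alpha_0,\alpha_1$ differs
from this common value by at least $5^{-i}/10$. The corresponding probe is
marked, and the claim follows.

By the claim, (\ref{eq:two}), and Lemmas~\ref{lem:below}
and~\ref{lem:above},
\[
\sum_{i=0}^{h-1}\prob{c\text{ is unique at }W_i}\le2(4+3)=14 .
\]
At least $k$ colors are unique at each $W_i$. Summing over all colors gives
$kh\le14m$.\qed

\subsection{Histograms}
\label{sec:hist}

It remains to prove Theorem~\ref{th:hist-lower}. Now the observer descends
along a random vertical line. We choose the proportions of the histogram so
that points at heights $y$ and $y'$ see each other only up to a horizontal
distance of roughly $yy'$. A guard that stays unique for many levels must
then be very close to the line, while the comparable guards of its color are
much farther away. The following lemma shows that this is unlikely.

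\begin{lemma}
\label{lem:isolated}
Let $Y$ be a finite multiset in $[0,1]$, and let $0<2\rho\le R\le1$. Let $X$
be the set of all $x$ such that $x$ is within distance $\rho$ of $Y$ and
$[x-R,x]$ contains at most one element of $Y$. Then $|X|\le12\rho/R$. The
same holds with $[x,x+R]$ in place of $[x-R,x]$.
\end{lemma}

\begin{proof}
Partition $[0,1]$ into at most $3/R$ intervals of length at most $R/2$.
Suppose that $x\in X$ is within $\rho$ of an element of $Y$ in one of these
intervals. If that interval contains at least two elements, let $a\le a'$ be
the two smallest. Then $x<a'$, since otherwise both lie in $[x-R,x]$. It
follows that $x$ is within $\rho$ of $a$ or of $a'$. Thus each interval
accounts for measure at most $4\rho$. The last statement follows by
reflection.\qed
\end{proof}

Let $L\ge1$ be an integer. Put $M=200(L+1)^3$, and let $\eta_j=M^{-j}$ for
$j\ge0$. Start with the rectangle $[0,1]\times[\eta_{L+1},1]$. For every
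$1\le j\le L$ and every multiple $a\in(0,1)$ of $\eta_j^2$, remove the
\emph{tooth of level $j$}
\[
\{(x,y):\ |x-a|<\eta_L^2/M,\ y<\eta_j\}.
\]
What remains is a histogram $P$ with $4M^{2L}$ vertices. A point $p\in P$ has
\emph{level} $j$ if $\eta_{j+1}\le y_p<\eta_j$. The top edge has level $0$.

Call $x\in[0,1]$ \emph{generic} if, for all $0\le j\le L$, its distance from
every multiple of $\eta_j^2$ is at least $2\eta_j^2/M$. The non-generic
values have measure at most $4(L+1)/M<1/2$. For generic $x$ and $0\le i\le L$,
let $w_i(x)=(x,\eta_{i+1})$. This is a point of $P$ of level $i$.

\begin{lemma}
\label{lem:hist}
(a) Suppose that $p$ and $q$ see each other and have levels $i\ge j$. Then
$|x_p-x_q|\le2M\eta_i\eta_j$. If $i\ge j+2$, then also
$|\tilt(p,q)|\le2M\eta_i$.

\noindent
Moreover, let $x$ be generic and let $g\in P$ have level $j$.\\
(b) If $j\le i$ and $|x_g-x|\le\eta_i\eta_j/M^3$, then $w_i(x)$ sees $g$.\\
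(c) If $j\ge i+4$ and $w_i(x)$ sees $g$, then the ray from $g$ through
$w_i(x)$ stays in $P$ until it reaches the top edge.
\end{lemma}

\begin{proof}
(a) Suppose that $i\le j+1$. No tooth of level $j$ stands between $p$ and
$q$, so $|x_p-x_q|\le\eta_j^2\le M\eta_i\eta_j$; for $j=0$ this bound is
trivial. If $i\ge j+2$, then the segment climbs from height $\eta_i$ to
height $\eta_{i-1}$ without crossing a tooth of level $i-1$. Hence
$|\tilt(p,q)|\le\eta_{i-1}^2/(\eta_{i-1}-\eta_i)\le2M\eta_i$. Its total rise
is at most $\eta_j$, which gives the first bound.

For the other two parts, observe that $P$ contains the region
\[
N=\{(x',y):\ \eta_{L+1}\le y\le1,\ |x'-x|\le y^2/M\}.
\]
Indeed, if $(x',y)\in N$ and $y\le\eta_l$ for some $0\le l\le L$, then $x'$
is at distance at least $\eta_l^2/M$ from every multiple of $\eta_l^2$, and
it lies between the same two consecutive multiples as $x$.

(b) We have $y_g\ge\eta_{j+1}\ge\eta_{i+1}$. A point $(x',y)$ of the segment
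from $w_i(x)$ to $g$ satisfies
\[
|x'-x|\ \le\ |x_g-x|\,\frac{y}{y_g}\ \le\ \frac{\eta_{i+1}\,y}{M}
\ \le\ \frac{y^2}{M}.
\]
So the segment lies in $N$.

(c) By (a), the tilt of the ray is at most $2M\eta_j\le\eta_{i+1}/M$ in
absolute value. Hence its part between $w_i(x)$ and height $1$ lies in
$N$.\qed
\end{proof}

\proofof{Theorem~\ref{th:hist-lower}}
Consider a $k$SCF-guarding of $P$ with $m$ colors, and fix a color $c$. Let
$x$ be generic. By Observation~\ref{obs:up}, the set of guards seen by
$w_i(x)$ can only shrink as $i$ grows. So the levels $i$ for which $c$ is
unique at $w_i(x)$ are consecutive, and the same $c$-guard $g$ is seen at all
of them. Let $j$ be the level of $g$. We call $x$ \emph{exceptional} if one
of the following two cases occurs for some $i$.

\smallskip\noindent
\emph{Case 1: $c$ is unique at $w_i(x)$ and at $w_{i+5}(x)$, and $j\le i$.}
Fix $i$ and $j$, and let $Y$ be the multiset of abscissae of the $c$-guards
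of level $j$. By Lemma~\ref{lem:hist}(a), $x$ is within
$\rho=2M\eta_{i+5}\eta_j$ of $Y$. By Lemma~\ref{lem:hist}(b), at most one
element of $Y$ is within $R=\eta_i\eta_j/M^3$ of $x$. Since $\rho/R=2/M$,
Lemma~\ref{lem:isolated} bounds the measure of these values of $x$ by $24/M$.

\smallskip\noindent
\emph{Case 2: $c$ is unique at $w_i(x)$ and at $w_{i+2}(x)$, and $j\ge i+6$.}
Fix $i$, and consider a $c$-guard $z$ of level at least $i+6$. The tilts of
the rays along which $z$ sees the top edge form a closed interval containing
$0$. Let $\sigma(z)$ be an endpoint of this interval of largest absolute
value. Lemma~\ref{lem:hist}(a) gives $|\sigma(z)|\le1$. Also, $z$ lies in a
rectangle of width $\eta_L^2/2$ that is contained in $P$ and reaches the top
edge, so $|\sigma(z)|\ge\eta_L^2/4>\eta_{2L+1}$. Group these guards by the
sign of $\sigma(z)$ and by the integer $0\le s\le2L$ for which
$\eta_{s+1}<|\sigma(z)|\le\eta_s$.

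Fix the group of $g$. By symmetry we may assume that its sign is positive.
Let $Y$ be the multiset of abscissae of this group. By
Lemma~\ref{lem:hist}(c), applied to $w_{i+2}(x)$, the value $x$ is within
$\rho=\eta_s\eta_{i+3}$ of $x_g$. Put $R=\eta_{s+1}\eta_{i+1}/2$. Every guard
$z$ of the group with $x_z\in[x-R,x]$ satisfies
$0\le\tilt(z,w_i(x))\le\eta_{s+1}$, so it sees $w_i(x)$. Hence there is at
most one such guard. Again $\rho/R=2/M$, and these values of $x$ have measure
at most $24/M$.

\smallskip
There are at most $(L+1)^2$ choices of $i$ and $j$ in Case 1, and at most
$2(L+1)(2L+1)$ choices of $i$ and a group in Case 2. The exceptional values
therefore have measure at most $120(L+1)^2/M\le1/(L+1)$.

If a generic $x$ is not exceptional, then $c$ is unique at no more than five
levels $i\ge j$ and at no more than two levels $i\le j-4$. With the three
levels in between, this makes at most ten. Hence the number of levels at
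which $c$ is unique has integral at most $10+1=11$ over the generic values of
$x$. These values have measure at least $1/2$, so summing over all colors
gives $k(L+1)/2\le11m$.

Finally, take the largest $L$ with $4M^{2L}\le n$. Then
$L=\Theta(\log n/\log\log n)$, and the theorem follows.\qed

\begin{thebibliography}{9}

\bibitem{BGMTW}
A.~B\"artschi, S.~K. Ghosh, M.~Mihal\'ak, T.~Tschager, and P.~Widmayer.
Improved bounds for the conflict-free chromatic art gallery problem.
In \emph{Proc. 30th Symposium on Computational Geometry (SoCG)}, 2014.

\bibitem{BS}
A.~B\"artschi and S.~Suri.
Conflict-free chromatic art gallery coverage.
\emph{Algorithmica}, 68(1):265--283, 2014.

\bibitem{CGHR}
O.~\c{C}a\u{g}{\i}r{\i}c{\i}, S.~K. Ghosh, P.~Hlin\v{e}n\'y, and B.~Roy.
On conflict-free chromatic guarding of simple polygons.
In \emph{Proc. 13th Conference on Combinatorial Optimization and
Applications (COCOA)}, 2019.

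\bibitem{even}
G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky.
Conflict-free colorings of simple geometric regions with applications to
frequency assignment in cellular networks.
\emph{SIAM J. Comput.}, 33(1):94--136, 2003.

\bibitem{GST}
R.~Glebov, T.~Szab\'o, and G.~Tardos.
Conflict-free colouring of graphs.
\emph{Combin. Probab. Comput.}, 23(3):434--448, 2014.

\bibitem{HKSVW}
F.~Hoffmann, K.~Kriegel, S.~Suri, K.~Verbeek, and M.~Willert.
Tight bounds for conflict-free chromatic guarding of orthogonal art
galleries.
\emph{Comput. Geom.}, 73:24--34, 2018.

\bibitem{HKS}
E.~Horev, R.~Krakovski, and S.~Smorodinsky.
Conflict-free coloring made stronger.
In \emph{Proc. 12th Scandinavian Symposium and Workshops on Algorithm
Theory (SWAT)}, 2010.

\bibitem{survey}
S.~Smorodinsky.
Conflict-free coloring and its applications.
arXiv:1005.3616.

\end{thebibliography}

\end{document}
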